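\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{remark}{Remark}[section]
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cW{\mathcal{W}}
\def\e{\varepsilon}
\def\la{\lambda}
\def\n{\nabla}
\def\lan{\langle}
\def\ran{\rangle}
\def\dist{\mathop{\rm dist}}
\def\diam{\mathop{\rm diam}}
\def\endpf{\hfill$\Box$\par\medskip}

\begin{document}
\title{\bf Lack of Null Controllability and Optimal Stabilization for Stochastic Wave Equations}
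\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study how fast a wave equation with multiplicative noise can be brought to rest by localized or boundary controls. In a region where the noise is nondegenerate and no control acts, the support of a solution never shrinks. Hence null controllability fails in every time. Nevertheless, under the geometric control condition, a deterministic feedback gives any prescribed exponential decay rate, for noise of arbitrary intensity that is constant in space or, away from the boundary, analytic. When the uncontrolled region is an interior convex body of diameter $L$ and the noise coefficient is nonzero and analytic there, the best decay of the mean energy is $\exp\{-(2/L+o(1))\,t\log t\}$. For a $C^\infty$ noise coefficient, stabilization may be impossible.
\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification}. Primary 93B05; Secondary 60H15, 93D15, 35L05.

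\medskip
\noindent{\bf Key Words}. Stochastic wave equation, null controllability, rapid stabilization, Carleman estimate, geometric control condition.

\section{Introduction and main results}

Let $G$ be a bounded domain of $\R^n$ ($n\ge1$) whose boundary $\Gamma$ is of class $C^\infty$. Fix a nonempty, relatively open subset $G_0$ of $\overline G$, and put
$$F=\overline G\setminus G_0,\qquad H=H_0^1(G)\times L^2(G).$$
We write $\|\cdot\|$ for $L^2$ norms in $x$, $\lan\cdot,\cdot\ran$ for the bilinear pairing in $x$, and $B_r$ for the ball $\{|x|<r\}$. The space $H$ carries the energy norm. For an open set $O$ we put $\cH(O)=L^2(O)\times H^{-1}(O)$. The letters $C,c$ stand for positive constants whose values may vary.

Let $w$ be a real Brownian motion on a filtered probability space $(\Omega,\cF,\{\cF_t\}_{t\ge0},\mathbb P)$ satisfying the usual conditions. Let $a_1,a_3,a_4$ (real valued) and $a_2$ ($\R^n$-valued) be bounded, progressively measurable functions on $(0,\infty)\times\Omega\times G$. We consider the system
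\begin{equation}\label{sys}
\left\{\begin{array}{ll}
dy_t-\Delta y\,dt=(a_1y_t+a_2\cdot\n y+a_3y+\chi_{G_0}u)\,dt+a_4y\,dw(t)&\hbox{in }(0,\infty)\times G,\\[2pt]
y=0&\hbox{on }(0,\infty)\times\Gamma,
\end{array}\right.
\end{equation}
with state $Y=(y,y_t)$, initial datum $Y(0)\in L^2(\Omega,\cF_0;H)$ and an adapted, locally square integrable control $u$.

Our negative results do not depend on the way the control is applied. For an open set $O\subset G$, a {\it free solution in $O$} on a time interval $I$ is an adapted process $Y=(y,y_t)\in C(I;L^2(\Omega;\cH(O)))$ which satisfies the first equation of (\ref{sys}), with $u=0$, against test functions in $C_0^\infty(O)$. No boundary condition is imposed. If $O\subset F$, each solution of (\ref{sys}) is free in $O$. This remains true if one adds a diffusion control in $G_0$ and an $L^2$ Dirichlet control on all of $\Gamma$.

\begin{theorem}\label{t1}
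Let $O\subset G$ be open and $T>0$. Assume that, in $O$, the coefficients $a_1,a_2$ are Lipschitz in $x$ uniformly in $(t,\omega)$, and $a_4\ge c_0$ for a constant $c_0>0$. If $Y$ is a free solution in $O$ on $[0,T]$ and $Y(T)=0$ in $O$ a.s., then $Y(t)=0$ in $O$ a.s. for every $t\in[0,T]$.
\end{theorem}

Thus, if $F$ contains such a nonempty set $O$, the system is {\it not null controllable at any time}: a datum which can be steered to rest must already vanish in $O$. If $a_4\ge c_0$ in $G$, no nonzero datum can be steered to rest from the boundary.

We next ask what the controls can achieve. Let $T_*\in[0,\infty]$ be the infimum of the times $T$ for which there is a compact set $E\subset G_0$ such that the deterministic Dirichlet problem $y_{tt}-\Delta y=u$ is null controllable in $H$ at time $T$ by $L^2$ controls supported in $[0,T]\times E$. By the theorem of Bardos, Lebeau and Rauch \cite{BLR}, $T_*\le T$ if every generalized ray of length $T$ meets a fixed open subset of $G$ whose closure lies in $G_0$. We shall use the following assumption, in which $R$ may be arbitrarily large.

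\begin{condition}\label{cond}
$F$ is the union of two disjoint, possibly empty, compact sets $F_1$ and $F_2$, with $F_2\cap\Gamma=\emptyset$. There is $R\ge1$ such that, for $a=a_3$ and $a=a_4$ and a.e. $(t,\omega)$, we have $|a|\le R$ in $G$, $a$ is independent of $x$ where $\dist(x,F_1)<1/R$, and
\begin{equation}\label{an}
|\partial_x^\alpha a|\le R^{|\alpha|+1}\alpha!\qquad\hbox{for all multi-indices }\alpha
\end{equation}
where $\dist(x,F_2)<1/R$.
\end{condition}

\begin{theorem}\label{t2}
Let $a_1=0$, $a_2=0$, let Condition \ref{cond} hold, and let $T>T_*$. There are a constant $C$ and operators $K_\la\in\mathcal L(H;L^2(G_0))$, $\la\ge0$, of norm at most $\exp(Ce^{\la T})$, such that the solutions of (\ref{sys}) with $u=K_\la Y$ satisfy
\begin{equation}\label{rapid}
\E\|Y(t)\|_H^2\le\exp(Ce^{\la T})\,e^{-2\la(t-s)}\,\E\|Y(s)\|_H^2,\qquad 0\le s\le t.
\end{equation}
Moreover, there is a feedback, piecewise constant in time, for which
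\begin{equation}\label{super}
\E\big(\|Y(t)\|_H^2+\|u(t)\|^2\big)\le C\,t^{-2t/T}\,\E\|Y(0)\|_H^2,\qquad t>0.
\end{equation}
The constant and the feedbacks are deterministic, and depend on $a_3,a_4$ only through $F_1,F_2$ and $R$.
\end{theorem}

Both the double exponential in (\ref{rapid}) and the order $t\log t$ in (\ref{super}) are optimal:

\begin{theorem}\label{t3}
Let $a_1=a_3=0$ and $a_2=0$. Let the open set $O\subset G$ contain a closed segment of length $L>0$. Assume that, in fixed neighborhoods of its two end points, $a_4$ satisfies (\ref{an}) and $|a_4|\ge c_0>0$. Then there is $y_1\in L^2(O)$ with the following property. For each $L'<L$ there is $\la_0$ such that every free solution in $O$ on $[0,\infty)$ with $Y(0)=(0,y_1)$ satisfies
\begin{equation}\label{lower}
\E\int_0^\infty e^{2\la t}\|y(t)\|_{L^2(O)}^2dt\ge\exp(e^{\la L'}),\qquad\la\ge\la_0.
\end{equation}
In particular, $\sup_{t>0}t^{2t/T}\E\|y(t)\|^2_{L^2(O)}=\infty$ whenever $0<T<L$.
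\end{theorem}

For convex $F$ the two bounds match. Define the cost of stabilization at rate $\la$ by
$$J(\la)=\sup_{\|Y(0)\|_H=1}\ \inf_u\ \E\int_0^\infty e^{2\la t}\big(\|Y\|_H^2+\|u\|^2\big)dt,$$
the supremum being over deterministic data.

\begin{corollary}\label{c1}
Let $F\subset G$ be convex with nonempty interior. Let $a_1=a_3=0$, $a_2=0$, and let $a_4=a(x)$ be real analytic near $F$ and not identically zero on $F$. Then
$$\lim_{\la\to\infty}\frac{\log\log J(\la)}{\la}=\diam F.$$
The decay (\ref{super}) can be achieved for all data if $T>\diam F$, and cannot if $T<\diam F$.
\end{corollary}

There is also a version for boundary controls. Below, $\nu$ is the outward unit normal.

\begin{corollary}\label{c2}
Let $a_1=0$, $a_2=0$, and assume one of the following:

{\rm(i)} $\Gamma_0=\Gamma$, $T>\diam G$, and $a_3,a_4$ are defined and satisfy (\ref{an}) in a fixed neighborhood of $\overline G$;

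{\rm(ii)} $a_3,a_4$ are independent of $x$ and, for some $x_0\in\R^n$, the open set $\Gamma_0\subset\Gamma$ contains $\{x\in\Gamma\,|\,(x-x_0)\cdot\nu\ge0\}$ and $T>2\max_{\overline G}|x-x_0|$.

\noindent Then for each initial datum there is a free solution in $G$, vanishing on $\Gamma\setminus\Gamma_0$, with $\E\|Y(t)\|^2_{H^1(G)\times L^2(G)}\le Ct^{-2t/T}\E\|Y(0)\|_H^2$. Its trace on $\Gamma_0$ is the control. In case {\rm(i)}, if $G$ is convex, $a_3=0$ and $a_4=a(x)\not\equiv0$, the number $\diam G$ cannot be lowered.
\end{corollary}

Finally, smoothness is not a substitute for (\ref{an}).

\begin{theorem}\label{t4}
Let $a_1=a_3=0$, $a_2=0$, and let $O\subset G$ be a ball. There are a positive function $a\in C^\infty(\R^n)$, analytic away from the center of $O$, a datum $y_0\in C_0^\infty(O)$ and $c>0$ such that, for $a_4=a$, every free solution in $O$ on $[0,\infty)$ with $Y(0)=(y_0,0)$ satisfies
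$$\E\int_0^t\|y(s)\|^2_{L^2(O)}ds\ge ce^{t},\qquad t\ge1.$$
\end{theorem}

The first Carleman and observability estimates for stochastic wave equations are due to Zhang \cite{Zh}, who pointed to controllability and stabilization as their motivation; see \cite{Lu1,FLLZ} for later estimates. In the stochastic setting, however, observability of the forward equation is dual to controllability of a backward equation. L\"u and Zhang \cite{LZ} proved that the forward equation is never exactly controllable, and introduced a refined model which is exactly controllable when two diffusion controls act on the whole domain; see also \cite{LL1}. Null controllability with fewer controls was left open (see the open problems in \cite{LZ,Lu2}). Theorem \ref{t1} gives a negative answer for the classical equation, in the class of solutions and drift coefficients used in \cite{LZ}. We know of no earlier result that stabilizes (\ref{sys}) by a localized force for noise of arbitrary intensity.

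The closest work to Theorem \ref{t1} is that of Liao and L\"u \cite{LL2}, who obtained unique continuation across characteristic surfaces when the noise contains a nondegenerate multiple of $y_t$. There the It\^o correction is of principal order in the Carleman estimate. For the noise $a_4y\,dw$ it is of lower order, and we use a different mechanism. Analyticity of the noise is known to matter for the stochastic heat equation: L\"u and Wang \cite{LW} proved null controllability on the torus for analytic coefficients, using exponential Fourier weights in which the noise is bounded, and Huang and Liu \cite{HL} gave Gevrey counterexamples. For waves, null controllability already fails for constant coefficients, and there is no dissipation of high frequencies to exploit.

Let us indicate the ideas. For Theorem \ref{t1} we use Girsanov's theorem, in the spirit of the support theorem \cite{SV}, to turn the noise into a large impulse. The resulting wave starts with zero displacement, and we treat it by the identity of \cite{Zh} with a weight centered at its starting time, as in the method of Bukhgeim and Klibanov \cite{BK}. Theorems \ref{t2}--\ref{t3} make the following heuristic picture rigorous. At frequency $N$ the noise reflects a fraction of order $1/N$ of the amplitude. A wave can thus bounce between two points at distance $L$ and decay at the rate $\la=(\log N)/L$, while suppressing all frequencies below $N$ costs $e^{CN}$.

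\begin{remark}
When rays can reflect on $\Gamma$ outside $G_0$, Theorems \ref{t2}--\ref{t3} give the order $t\log t$, but the constants $T_*$ and $L$ may differ. We do not determine the exact constant in that case.
\end{remark}

Sections \ref{s2}, \ref{s3} and \ref{s4} contain, respectively, a local Carleman-type estimate, a deterministic control estimate, and two constructions of test functions. The results above are proved in Section \ref{s5}.

\section{A local Carleman-type estimate for the stochastic wave operator}\label{s2}

We recall the identity of \cite[Theorem 2.1 of the arXiv version]{Zh} for the flat Laplacian. Let $\ell,\Psi$ be smooth functions of $(t,x)$, and let $u$ be an adapted $H^2_{loc}$-valued process such that $u_t$ is an $L^2_{loc}$-valued semimartingale. Put $\theta=e^\ell$, $v=\theta u$ and $I=-2\ell_tv_t+2\n\ell\cdot\n v+\Psi v$. Then
\begin{equation}\label{id}
\theta I(du_t-\Delta u\,dt)+{\rm div}\,V\,dt+d\mathcal N=(\mathcal S+Bv^2+I^2)\,dt+\theta^2\ell_t(du_t)^2,
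\end{equation}
where the components of $V$ are quadratic forms in $(v,v_t,\n v)$, and
\begin{align*}
\mathcal S&=(\ell_{tt}+\Delta\ell-\Psi)v_t^2+(\ell_{tt}-\Delta\ell+\Psi)|\n v|^2+2\sum_{i,j}\ell_{x_ix_j}v_{x_i}v_{x_j}-4v_t\n\ell_t\cdot\n v,\\
\mathcal N&=\ell_t(v_t^2+|\n v|^2)-2v_t\n\ell\cdot\n v-\Psi vv_t+(A\ell_t+\Psi_t/2)v^2,\\
A&=\ell_t^2-\ell_{tt}-|\n\ell|^2+\Delta\ell-\Psi,\qquad
B=A\Psi+(A\ell_t)_t-{\rm div}(A\n\ell)+\tfrac12(\Psi_{tt}-\Delta\Psi).
\end{align*}

In this section we fix positive numbers $M_0,r,\rho,\tau_0$ with
\begin{equation}\label{geo}
r^2+2\tau_0^2<\rho^2,
\end{equation}
and we let $\tau\in[\tau_0/2,\tau_0]$. The constants depend only on $n$, these four numbers and the indicated parameters. In particular they do not depend on the probability space.

\begin{lemma}\label{l21}
Let $Z=(z,z_t)\in L^2(\Omega;C([0,\tau];H^2(\R^n)\times H^1(\R^n)))$ be adapted, with $z(0)=0$ and
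$$dz_t-\Delta z\,dt=f\,dt+g\,dw,\qquad|f|\le M_0(|z_t|+|\n z|+|z|)+f_0,$$
where $f,g,f_0$ are adapted and square integrable. Put
$$\cE(t,\varrho)=\E\int_{B_\varrho}(z_t^2+|\n z|^2+z^2)\,dx,\qquad\cR=\cE(\tau,\rho)+\E\int_0^\tau\|f_0\|^2dt.$$
Then, for each $\e>0$,
$$\cE(0,r)\le\e\int_0^\tau\cE(t,\infty)\,dt+C_\e\cR.$$
\end{lemma}

{\it Proof. Step 1.} Apply It\^o's formula to the energy in a ball expanding with unit speed. The boundary contribution and the It\^o term are nonnegative. Gronwall's inequality, used backward in time, gives
\begin{equation}\label{back}
\cE(t,\varrho)\le C\,\cE(t',\varrho+t'-t)+C\,\E\int_0^\tau\|f_0\|^2ds,\qquad0\le t\le t'\le\tau.
\end{equation}
With $r_*=\rho-\tau_0>0$, it follows that
\begin{equation}\label{core}
\cE(t,r_*)\le C\cR,\qquad0\le t\le\tau.
\end{equation}

{\it Step 2.} Choose $r<r_1<r_2<r_3$ with $r_3^2+2\tau_0^2<\rho^2$. Set
$$\psi=2t^2-|x|^2,\quad\varphi=e^{\gamma\psi},\quad\ell=\la\varphi,\quad\Psi=\Delta\ell-\ell_{tt}+6\la\gamma\varphi,\quad q=\psi_t^2-|\n\psi|^2.$$
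Then $A=(\la\gamma\varphi)^2q+O(\la)$, and direct computation gives
\begin{align*}
\mathcal S&=2\la\gamma\varphi\big[v_t^2+|\n v|^2+\gamma(\psi_tv_t-\n\psi\cdot\n v)^2\big],\\
B&=2(\la\gamma\varphi)^3\big[\psi_t^2+|\n\psi|^2+6q+\gamma q^2\big]+O(\la^2).
\end{align*}
The last bracket is at least $4|x|^2-9/\gamma$. Fix $\gamma=3/r_*^2$. For large $\la$, on $[0,\tau_0]\times B_\rho$, we get $B\ge c\la^3$ where $|x|\ge r_*$, and $B\ge-C\la^3$ elsewhere.

{\it Step 3.} Let $\zeta$ be a smooth function of $\psi$, equal to $1$ for $\psi\ge-r_2^2$ and to $0$ for $\psi\le-r_3^2$. Then $u=\zeta z$ is supported in $B_\rho$, and the drift $\tilde f$ of $du_t-\Delta u\,dt$ satisfies
$$|\tilde f|\le C(|u_t|+|\n u|+|u|)+C|f_0|+C\chi_{\{\psi\le-r_2^2\}}(|z_t|+|\n z|+|z|).$$
Integrate (\ref{id}) over $(0,\tau)\times B_\rho$ and take expectations. We have $\mathcal N(0)=0$, because $v(0)=0$ and $\ell_t(0)=0$. The It\^o term is nonnegative, because $\ell_t\ge0$. The contribution of $\mathcal N(\tau)$ is bounded by $C_\la\cR$, and so is that of $\la^3v^2$ on $\{|x|<r_*\}$, by (\ref{core}). Hence
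$$c\la\,\E\int_0^\tau\!\!\int\theta^2(u_t^2+|\n u|^2+\la^2u^2)\,dxdt\le\E\int_0^\tau\!\!\int\theta^2\tilde f^2dxdt+C_\la\cR.$$
For large $\la$ the first term in the bound for $\tilde f$ is absorbed. On $[0,\tau]\times B_{r_1}$ we have $u=z$ and $\psi\ge-r_1^2>-r_2^2$. Therefore
$$\int_0^\tau\cE(t,r_1)\,dt\le Ce^{-c\la}\int_0^\tau\cE(t,\infty)\,dt+C_\la\cR.$$
To conclude, use (\ref{back}) with $t=0$ and $\varrho=r$, average over $0<t'<\min(r_1-r,\tau_0/2)$, and take $\la$ large.\endpf

\begin{proposition}\label{p2}
Let the coefficients be defined for $x\in\R^n$, with $a_1,\dots,a_4$ and the Lipschitz constants of $a_1,a_2$ in $x$ bounded by $M_0$. Let $h\in L^2(\Omega,\cF_0;L^2(\R^n))$, and let $z$ solve the first equation of (\ref{sys}) in $\R^n$, with $u=0$ and $Z(0)=(0,h)$. Then, for each $\e>0$,
$$\E\|h\|^2_{H^{-1}(B_r)}\le\e\,\E\|h\|^2+C_\e\,\E\|Z(\tau)\|^2_{\cH(B_\rho)}.$$
\end{proposition}

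{\it Proof.} The energy estimate gives $\E\sup_t\|Z(t)\|^2_{H^1\times L^2}\le C\E\|h\|^2$. Take $\rho'<\rho$ which still satisfies (\ref{geo}). For $\kappa<\rho-\rho'$, let $j_\kappa\ge0$ be a mollifier supported in $B_\kappa$, and put $z^\kappa=j_\kappa*z$. We have
$$|j_\kappa*(a_1z_t)-a_1z_t^\kappa|\le M_0\kappa\,j_\kappa*|z_t|,$$
and similarly for $a_2\cdot\n z$. Also $|j_\kappa*(a_3z)|\le M_0\,j_\kappa*|z|$ and $\big\|j_\kappa*|z|-|z^\kappa|\big\|\le2\kappa\|\n z\|$. So Lemma \ref{l21} applies to $z^\kappa$, with $\rho'$ in place of $\rho$ and $\|f_0\|\le C\kappa\|Z\|_{H^1\times L^2}$. It yields
$$\E\|j_\kappa*h\|^2_{L^2(B_r)}\le(C\e+C_\e\kappa^2)\,\E\|h\|^2+C_{\e,\kappa}\,\E\|Z(\tau)\|^2_{\cH(B_\rho)}.$$
Since $\|h-j_\kappa*h\|_{H^{-1}}\le\kappa\|h\|$, it suffices to choose first $\e$ and then $\kappa$ small.\endpf

\section{A control estimate for the deterministic wave operator}\label{s3}

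In this section Condition \ref{cond} holds and $T>T_*$. We construct norms in which the coefficients remain bounded while the controlled response to an impulse is small.

\begin{proposition}\label{p3}
There is a constant $C$ with the following property. For each integer $N\ge1$ there is a Hilbert norm $|\cdot|_N\le\sqrt2\,\|\cdot\|$ on $L^2(G)$ such that, for every $h\in L^2(G)$:

{\rm(i)} $|a_3h|_N+|a_4h|_N\le C|h|_N$ for a.e. $(t,\omega)$;

{\rm(ii)} there is $u\in L^2((0,T)\times G_0)$ such that the solution of the Dirichlet problem $y_{tt}-\Delta y=\chi_{G_0}u$, $Y(0)=(0,h)$, satisfies $Y(T)=0$ and, with $\e_N=e^{-2\pi N}$,
\begin{equation}\label{key}
\int_0^T\Big[|y|_N^2+\e_N^4\big(\|Y\|_H^2+\|u\|^2\big)\Big]dt\le\frac C{N^2}|h|_N^2.
\end{equation}
\end{proposition}

Fix $T_1<T$ and a compact set $E\subset G_0$ from which the wave equation is null controllable at time $T_1$. Fix $\delta>0$ such that
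$$4\delta<\min\{T,\ \dist(E,F),\ \dist(F_1,F_2),\ \dist(F_2,\Gamma)\},\qquad 10e\sqrt n\,R\delta\le1.$$
Put $U=\{x\in G\,|\,\dist(x,F)<\delta\}$, and regard $L^2(U)$ as a subspace of $L^2(G)$. The open set $G_1=G\setminus\overline U$ is nonempty. Let $\Lambda$ be the square root of the Dirichlet realization of $-\Delta$, and let $\cA$ generate the wave group on $H$.

For $\xi\in\mathbb C^n$, define
$$Q(\xi)=\frac{2N^2}{|B_1|}\int_{B_1}\sin^2\Big(\frac{\delta v\cdot\xi}{2N}\Big)dv,\qquad m(\xi)=\prod_{j=1}^N\Big(1+\frac{Q(\xi)}{j^2}\Big).$$
Each factor is the Fourier transform of a finite measure supported in $\overline{B}_{\delta/N}$. So $m=\hat\mu$ for a real, finite, radial measure $\mu$ supported in $\overline B_\delta$. Clearly $m\ge1$ on $\R^n$.

\begin{lemma}\label{l31}
There is $\kappa=\kappa(n)>0$ such that, for all $\xi\in\R^n$ and all $\alpha$,
\begin{equation}\label{sym}
\tfrac15e^{\kappa\min(\delta|\xi|,N)}\le m(\xi)\le e^{\pi\min(\delta|\xi|,2N)},\qquad|\partial^\alpha m(\xi)|\le(5e\sqrt n\,\delta)^{|\alpha|}m(\xi).
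\end{equation}
\end{lemma}

{\it Proof.} Write $m=p(\sqrt Q)$ with $p(s)=\prod_{j\le N}(1+s^2/j^2)$. For $s\ge0$ we have $0\le p'/p=\sum_j2s/(j^2+s^2)\le\pi$. For $s\le2N$, the factors with $j\le s/2$ give $p(s)\ge5^{s/2-1}\ge e^{s/2}/5$. The mean of $\sin^2(sv_1)$ over $B_1$ is comparable to $\min(s^2,1)$, and so
$$2\kappa\min(\delta|\xi|,N)\le\sqrt{Q(\xi)}\le\min(\delta|\xi|,2N).$$
This proves the first assertion.

For real $s$ and complex $z$ we have $|\sin(s+z)|\le e^{|z|}(|\sin s|+|z|)$. By Minkowski's inequality, $|Q(\xi+\zeta)|^{1/2}\le e^{\delta|\zeta|/(2N)}(\sqrt{Q(\xi)}+\delta|\zeta|)$ for $\zeta\in\mathbb C^n$. Hence
$$|m(\xi+\zeta)|\le e^{\delta|\zeta|}\,p\big(\sqrt{Q(\xi)}+\delta|\zeta|\big)\le e^{5\delta|\zeta|}m(\xi).$$
Cauchy's inequality on the polydisc of radius $|\alpha|/(5\sqrt n\,\delta)$ gives the second assertion.\endpf

Following the functional calculus of \cite{CGT}, put
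$$M=\int\cos(z_1\Lambda)\,d\mu(z)=m(\Lambda e_1).$$
This operator is self-adjoint, commutes with $\Lambda$, and satisfies $1\le M\le\e_N^{-1}$. By the finite speed of propagation, $M$ enlarges supports by at most $\delta$, and $M\phi=\mu*\phi$ when $\phi$ is supported at distance greater than $\delta$ from $\Gamma$.

\begin{lemma}\label{l32}
For $\phi\in L^2(U)$ and $a=a_3$ or $a_4$, with $C$ independent of $N$,
$$\|M(a\phi)\|\le C\|M\phi\|,\qquad\|\Lambda^{-1}M\phi\|\le\frac CN\|M\phi\|.$$
\end{lemma}

{\it Proof. Step 1.} Write $\phi=\phi_1+\phi_2$, with $\phi_i$ supported within distance $\delta$ of $F_i$. The functions $M\phi_1$ and $M\phi_2$ have disjoint supports, and $a\phi_1$ is a bounded scalar multiple of $\phi_1$. So for the first inequality it is enough to consider $\phi_2$. Where $\dist(x,F_2)\le2\delta$, Taylor expansion of $a(x-z)$ at $x$ gives
$$M(a\phi_2)(x)=\sum_\alpha\frac{\partial^\alpha a(x)}{\alpha!}\int(-z)^\alpha\phi_2(x-z)\,d\mu(z),$$
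and $M(a\phi_2)$ vanishes elsewhere. By (\ref{an}), (\ref{sym}) and Plancherel's theorem,
$$\|M(a\phi_2)\|\le R\sum_\alpha(5e\sqrt n\,R\delta)^{|\alpha|}\|M\phi_2\|\le2^nR\,\|M\phi_2\|.$$

{\it Step 2.} We use the interpolation inequality of Lebeau and Robbiano (\cite{LR}; see \cite[Section 5]{LRL}). For each $S>0$ there are $C$ and $\vartheta\in(0,1)$ such that every harmonic function $v\in H^2((0,S)\times G)$ vanishing on $\{s=0\}$ and on $(0,S)\times\Gamma$ satisfies
$$\|v\|_{H^1((S/4,3S/4)\times G)}\le C\|v_s(0)\|^\vartheta_{L^2(G_1)}\|v\|^{1-\vartheta}_{H^1((0,S)\times G)}.$$
Take $S=\kappa\delta$ and $v=\Lambda^{-1}\sinh(s\Lambda)f$, where $f$ is a finite sum of eigenfunctions. This gives
\begin{equation}\label{LR}
\|f\|\le C\|f\|^\vartheta_{L^2(G_1)}\|e^{\kappa\delta\Lambda}f\|^{1-\vartheta}.
\end{equation}
Let $\|M\phi\|=1$, and let $f$ be the spectral projection of $\phi$ on $\{\delta\Lambda\le N\}$. By (\ref{sym}), $\|e^{\kappa\delta\Lambda}f\|\le5$ and $\|\phi-f\|\le5e^{-\kappa N}$. As $\phi=0$ in $G_1$, inequality (\ref{LR}) yields $\|\phi\|\le Ce^{-\kappa\vartheta N}$. Split $M\phi$ at the frequency $\sigma=\kappa\vartheta N/(2\pi\delta)$. The upper bound in (\ref{sym}) gives
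$$\|\Lambda^{-1}M\phi\|\le Ce^{\pi\delta\sigma}\|\phi\|+\sigma^{-1}\le Ce^{-\kappa\vartheta N/2}+\sigma^{-1}\le C/N.$$
\endpf

The next lemma is of the type proved in \cite{DL,EZ}. We include a short proof.

\begin{lemma}\label{l33}
For each $g\in L^2(G)$ there is a control $v$ supported in $[0,T]\times E$ such that the solution of $z_{tt}+\Lambda^2z=v$, $Z(0)=(0,g)$, satisfies $Z(T)=0$ and
$$\sup_t\|z(t)\|\le C\|\Lambda^{-1}g\|,\qquad\sup_t\|Z(t)\|_H+\|v\|_{L^2((0,T)\times G)}\le C\|g\|.$$
\end{lemma}

{\it Proof.} Let $\mathcal C:H\to L^2(\R\times G)$ be the bounded linear map giving the null control of minimal norm supported in $[0,T_1]\times E$. Put $X_0=(-\Lambda^{-2}g,0)$, so that $\cA X_0=(0,g)$ and $\|X_0\|_H=\|\Lambda^{-1}g\|$. Choose $\varrho\in C_0^\infty(0,T-T_1)$ with integral $1$, and set
$$f(t)=\int\varrho(s)\,(\mathcal Ce^{s\cA}X_0)(t-s)\,ds.$$
This is an average of controls which wait for a time $s$ and then steer the state to rest. So the trajectory $X$ with datum $X_0$ and control $f$ vanishes for $t\ge T$, and $\|X(t)\|_H\le C\|\Lambda^{-1}g\|$. Integration by parts gives
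$$f'(t)=\int\Big(\mathcal C\,\frac d{ds}\big[\varrho(s)e^{s\cA}X_0\big]\Big)(t-s)\,ds.$$
Thus $f\in H^1(\R;L^2(G))$, $f(0)=0$ and $\|f'\|_{L^2}\le C\|g\|$. Take $v=f'$ and $Z=X'$. Then $z$ is the second component of $X$, and the estimates follow.\endpf

{\it Proof of Proposition \ref{p3}.} Let $\Pi$ be the orthogonal projection onto the closed subspace $ML^2(U)$, and define
$$|h|_N^2=\|\Pi M^{-1}h\|^2+\e_N^2\|h\|^2.$$
Then $|h|_N\le\sqrt2\|h\|$ and $|Mh|_N\le\sqrt2\|h\|$. Since
$$\|\Pi M^{-1}h\|=\sup\{\lan h,\phi\ran\,|\,\phi\in L^2(U),\ \|M\phi\|\le1\},$$
assertion (i) follows from the first inequality of Lemma \ref{l32}.

For (ii), put $g=\Pi M^{-1}h$ and $h'=h-Mg$. For $\phi\in L^2(U)$ we have $\lan h',\phi\ran=\lan M^{-1}h-g,M\phi\ran=0$, so $h'=0$ in $U$. Moreover, using Lemma \ref{l32},
$$\|g\|\le|h|_N,\qquad\|\Lambda^{-1}g\|\le CN^{-1}|h|_N,\qquad\|h'\|\le2\e_N^{-1}|h|_N.$$
Let $z,v$ be given by Lemma \ref{l33}. Put $\eta=\delta\e_N/(2N)$, take a smooth $\zeta$ equal to $1$ near $0$ and to $0$ on $[1,\infty)$, and set
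$$y=Mz+y',\qquad y'(t)=\zeta(t/\eta)\Lambda^{-1}\sin(t\Lambda)h'.$$
Then $Y(0)=(0,h)$, $Y(T)=0$, and $y_{tt}-\Delta y=Mv+u'$, where
$$u'=2\eta^{-1}\zeta'(t/\eta)\cos(t\Lambda)h'+\eta^{-2}\zeta''(t/\eta)\Lambda^{-1}\sin(t\Lambda)h'.$$
The function $Mv$ is supported within distance $\delta$ of $E$, and $u'$ at distance at least $\delta/2$ from $F$. So $u=Mv+u'$ is supported in $G_0$. Since $\|\Lambda^{-1}\sin(t\Lambda)\|\le t$,
$$|y(t)|_N\le\sqrt2\|z(t)\|+C\eta\|h'\|\le CN^{-1}|h|_N,$$
$$\int_0^T(\|Y\|_H^2+\|u\|^2)\,dt\le C\e_N^{-2}\|g\|^2+C\eta^{-1}\|h'\|^2\le CN\e_N^{-3}|h|_N^2.$$
As $N^3\e_N$ is bounded, (\ref{key}) follows.\endpf

\section{Test functions for the wave operator}\label{s4}

We first construct wave packets that stay localized under repeated reflections. Fix $L>0$, $0<d<L/4$ and $\gamma\in(0,1)$, and let $N$ be a large real parameter. On $\R^n$ put $|D|=\sqrt{-\Delta}$ and $\mathcal U(\tau)=e^{-i\tau|D|}$.

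The function $\phi(\xi)=\sqrt{\xi\cdot\xi}$ is holomorphic near the complex ball $|\xi-Ne_1|\le N/4$. Its Hessian is bounded there by $C_0/N$, and $\n\phi(Ne_1)=e_1$. Put $C_1=C_0L$, and fix $\e\in(0,1/16)$ with $4C_0\e\le1$ and $60C_1\e\le d$. Choose $\beta\in C_0^\infty(B_1)$, nonnegative and of Gevrey order $1/\gamma$, normalized so that the function $f_N$ defined by
$$\hat f_N(\xi)=(\e N)^{-n/2}\beta\big((\xi-Ne_1)/(\e N)\big)$$
has $\|f_N\|=1$. For $0\le r\le\e N$, let $\cW(r)$ be the set of all $f$ such that
\begin{equation}\label{class}
\hat f(\xi+\eta)=b(\xi)\hat f_N(\xi),\qquad|b(\xi)|\le\exp\big(C_1r|{\rm Im}\,\xi|/N\big),
\end{equation}
for some $\eta\in\R^n$ with $|\eta|\le r$ and some $b$ holomorphic in the complex ball $|\xi-Ne_1|<3\e N$, the bound holding in that ball. For $r>\e N$, let $\cW(r)$ be the closed unit ball of $L^2(\R^n)$. All these sets lie in that unit ball.

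\begin{lemma}\label{l41}
Let $0\le r\le\e N$, $f\in\cW(r)$ and $\tau\in[0,L]$. Then, with constants independent of $N,r,f,\tau$:

{\rm(i)} $|D|f$ and $\partial_{x_j}f$ belong to $2N\,\cW(r)$;

{\rm(ii)} $|\mathcal U(\tau)f(x)|+|\n\mathcal U(\tau)f(x)|\le Ce^{-cN^\gamma}$ if $|x-\tau e_1|\ge d$;

{\rm(iii)} for $\zeta\in\R^n$, the function $f_{\tau,\zeta}=\mathcal U(-\tau)\big(e^{i\zeta\cdot x}\mathcal U(\tau)f\big)$ belongs to $\cW(r+|\zeta|)$, and $\partial_\tau f_{\tau,\zeta}$ belongs to $2|\zeta|\,\cW(r+|\zeta|)$.
\end{lemma}

{\it Proof.} Assertion (i) holds because $|\phi(\xi+\eta)|\le|\xi+\eta|\le2N$. For the others, note that a holomorphic function in our ball which is real at real points, and whose gradient is bounded by $k$, has imaginary part at most $k|{\rm Im}\,\xi|$ in modulus.

For (iii), the pair $(\eta,b)$ in (\ref{class}) is replaced by $(\eta+\zeta,be^{i\tau\omega_\zeta})$, where $\omega_\zeta(\xi)=\phi(\xi+\eta+\zeta)-\phi(\xi+\eta)$. If $r+|\zeta|\le\e N$, then $|\omega_\zeta|\le2|\zeta|$ and $|\n\omega_\zeta|\le C_0|\zeta|/N$, which gives the claim. Otherwise only real $\xi$ matter, and $\big||\xi+\eta+\zeta|-|\xi+\eta|\big|\le|\zeta|$ suffices.

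For (ii), write
$$|\mathcal U(\tau)f(x)|=(2\pi)^{-n}\Big|\int e^{i(x-\tau e_1)\cdot\xi}\,\tilde b(\xi)\hat f_N(\xi)\,d\xi\Big|,\qquad\tilde b=b\,e^{-i\tau(\phi(\xi+\eta)-\xi_1)}.$$
We have $|\tilde b|\le e^{5C_1\e|{\rm Im}\,\xi|}\le e^{d'|{\rm Im}\,\xi|}$, where $d'=d/12$. Let $\partial$ be the $\xi$-derivative in the unit direction of $x-\tau e_1$. Cauchy's inequality on discs of radius $j/d'$ gives $|\partial^j\tilde b|\le(3d')^j$ on the support of $\hat f_N$, for $j\le d'\e N$. The Gevrey bounds give
$$|\partial^j\hat f_N|\le C\big(Cj^{1/\gamma}/(\e N)\big)^j\le C(d')^j\qquad\hbox{for }j\le k:=\lfloor c'N^\gamma\rfloor,$$
if $c'$ is small. After $k$ integrations by parts the integral is bounded by $CN^n(4d'/d)^k=CN^n3^{-k}$. The gradient is handled by (i).\endpf

The second construction uses a parametrix for an operator of infinite order, a device from the theory of ultradistributions (cf. \cite{Ko}). Put $S(\tau)=|D|^{-1}\sin(\tau|D|)$.

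\begin{lemma}\label{l42}
There is a bounded positive function $k\in C^\infty(\R^n)$, analytic in $\R^n\setminus\{0\}$, with the following property. For each $d>0$ there are real functions $\psi_1,\psi_2\in C_0^\infty(B_d)$, with $\psi_1\not\equiv0$, and $g_{ij}\in L^2(0,d)$ such that
\begin{equation}\label{rep}
\psi_i=\sum_{j=1}^2\int_0^dg_{ij}(\tau)\,S(\tau)(k\psi_j)\,d\tau,\qquad i=1,2.
\end{equation}
\end{lemma}

{\it Proof.} Let $q(z)=\prod_{j\ge1}(1+z/j^4)=\sum_lc_lz^l$, and define $k$ by $\hat k(\xi)=1/q(|\xi|^2)$. This decays faster than any power, so $k$ is smooth and bounded. If $X_j$ are independent standard exponential variables and $X=\sum_jX_j/j^4$, then $\hat k=\E e^{-X|\xi|^2}$. Hence
$$k(x)=\E\big[(4\pi X)^{-n/2}e^{-|x|^2/(4X)}\big].$$
So $k$ is a positive probability density, and it is a holomorphic function of $|x|^2$ in the right half-plane.

Since $q(z)\le\exp(Cz^{1/4})$ for $z>0$, we have $0\le c_l\le C^ll^{-4l}$. A function $f$ of Gevrey order $3/2$ satisfies locally $|\partial^\alpha\Delta^lf|\le C^{|\alpha|+l+1}(|\alpha|!)^{3/2}l^{3l}$. So the series $q(-\Delta)f$ converges locally uniformly, with all its derivatives, to a function of Gevrey order $3/2$.

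Choose a radial $\psi_1\in C_0^\infty(B_d)$ of that order, equal to $1$ near $0$. Let $q_J$ be the $J$-th partial product of $q$, and write
$$q_J(-\Delta)(k\psi_1)=\psi_1\,q_J(-\Delta)k+r_J.$$
As above, $q_J(-\Delta)k$ is a probability density. It tends weakly to the Dirac mass, since its Fourier transform tends to $1$. The functions $r_J$ are supported in a fixed compact subset of $B_d\setminus\{0\}$, where $k$ is analytic. The Taylor coefficients of $q_J$ increase to those of $q$, so $r_J$ converges uniformly to a radial function $r_\infty$ of Gevrey order $3/2$. Put $\psi_2=r_\infty/k$, which has the same properties. In the limit,
$$q(|\xi|^2)\,\widehat{k\psi_1}-\widehat{k\psi_2}=1.$$
Multiplying by $\hat\psi_i$, we get $\psi_i=\sum_j\Theta_{ij}*(k\psi_j)$, where $\Theta_{i1}=q(-\Delta)\psi_i$ and $\Theta_{i2}=-\psi_i$ are radial functions in $C_0^\infty(B_d)$. For any such $\Theta$, integration by parts in $x_1$ gives
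$$\hat\Theta(\xi)=\hat\Theta(|\xi|e_1)=\int_0^dg(\tau)\frac{\sin(\tau|\xi|)}{|\xi|}\,d\tau,\qquad g(\tau)=-2\frac d{d\tau}\int_{\R^{n-1}}\Theta(\tau,x')\,dx'.$$
This proves (\ref{rep}).\endpf

\section{Proof of Theorems \ref{t1}--\ref{t4}}\label{s5}

{\it Proof of Theorem \ref{t1}. Step 1.} After a translation, it is enough to prove that $Y$ vanishes in $B_{\rho_0}$ when $\overline B_{2\rho_0}\subset O$. We claim that, for $0\le s<t_1\le T$ and $0<r<\rho\le\rho_0$,
\begin{equation}\label{claim}
Y(t_1)=0\hbox{ in }B_\rho\quad\hbox{and}\quad r^2+2(t_1-s)^2<\rho^2\qquad\Longrightarrow\qquad y(s)=0\hbox{ in }B_r.
\end{equation}
The same conclusion then holds at all times in $(s,t_1)$, so that $Y(s)=0$ in $B_r$. Given $t<T$, divide $[t,T]$ into $k$ equal parts and apply (\ref{claim}) $k$ times. We obtain $Y(t)=0$ in the ball of radius $(\rho_0^2-3T^2/k)^{1/2}$. The theorem follows as $k\to\infty$.

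To prove (\ref{claim}), put $\tau_0=t_1-s<\rho_0$. Multiply $Y(s)$ and the coefficients by a cutoff in $C_0^\infty(O)$ equal to $1$ on $B_{2\rho_0}$, and solve the equation in $\cH=\cH(\R^n)$ on $[s,t_1]$. The new solution agrees with the old one for $|x|<\rho+t_1-t$. This follows from the mild formulation, the finite speed of the free group $e^{t\cA_0}$, and Gronwall's inequality in the norms of $\cH(B_{\rho+t_1-t})$. We denote the new solution again by $Y$.

{\it Step 2.} Let $P\ge1$ and $0<\eta<\tau_0/2$. By Girsanov's theorem there is a probability $\Q$, equivalent to $\mathbb P$ and equal to it on $\cF_s$, under which
$$\tilde w(t)=w(t)-P\min\{(t-s)^+/\eta,\,1\}$$
is a Brownian motion. We still have $Y(t_1)=0$ in $B_\rho$, $\Q$-a.s. Under $\Q$, the process $y$ solves the equation driven by $\tilde w$, with the additional drift $(P/\eta)a_4y$ on $(s,s+\eta)$. The integral of $P/\eta$ over this interval is $P$. So localization and Gronwall's inequality give
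$$\sup_{s\le t\le s+\eta}\E_\Q\|Y(t)\|_\cH^2\le C_P,\qquad\hbox{uniformly in }\eta.$$
Fix $P$ and let $\eta\to0$. In the mild formulation on $[s,s+\eta]$, the original drift and the stochastic integral are $O(\sqrt\eta)$ in $L^2(\Q;\cH)$. Also $e^{(t-s)\cA_0}Y(s)\to Y(s)$ there, since the law of $Y(s)$ is unchanged. For the additional drift we use
$$\|(e^{t\cA_0}-1)(0,g)\|_\cH\le Ct\|g\|,\qquad 0\le t\le \tau_0.$$
Looking at the first component, we get $\sup_{s\le t\le s+\eta}\E_\Q\|y(t)-y(s)\|^2\to0$. Inserting this in the additional drift, we find
\begin{equation}\label{kick}
\E_\Q\|Y(s+\eta)-Y(s)-P(0,h)\|_\cH^2\to0,\qquad h=\Big(\frac1\eta\int_s^{s+\eta}a_4\,dt\Big)y(s).
\end{equation}

{\it Step 3.} Under $\Q$, let $z$ solve the equation on $[s+\eta,t_1]$ with $Z(s+\eta)=(0,h)$. By (\ref{kick}) and the well-posedness in $\cH$, for $\eta$ small depending on $P$, we have $\E_\Q\|Y(t_1)-PZ(t_1)\|_\cH^2\le C$ with $C$ independent of $P$. Hence $\E_\Q\|Z(t_1)\|^2_{\cH(B_\rho)}\le CP^{-2}$. Since $\E_\Q\|h\|^2\le C$, Proposition \ref{p2} gives
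\begin{equation}\label{small}
\E_\Q\|h\|^2_{H^{-1}(B_r)}\le C\e+C_\e P^{-2}.
\end{equation}
Suppose that $m_0=\E\|y(s)\|^2_{L^2(B_r)}>0$. Choose $\phi\in L^2(\Omega,\cF_s;H_0^1(B_r))$ close to $y(s)$ in $L^2(\Omega\times B_r)$. Because $c_0\le a_4\le C$ in $B_r$, this can be done so that
$$\E_\Q\lan h,\phi\ran\ge c_0m_0-C\,\E\big[\|y(s)\|_{L^2(B_r)}\|y(s)-\phi\|_{L^2(B_r)}\big]\ge c_0m_0/2$$
for all $P$ and $\eta$. This contradicts (\ref{small}) when $\e$ is small and $P$ is large. So (\ref{claim}) holds.\endpf

{\it Proof of Theorem \ref{t2}. Step 1.} Put $\cB u=(0,\chi_{G_0}u)$. For the deterministic system $Y'=\cA Y+\cB u$, minimize
$$\int_0^\infty e^{(2\la+1)t}\Big[|y|_N^2+\e_N^4\big(\|Y\|_H^2+\|u\|^2\big)\Big]dt.$$
By null controllability, every datum has a control of finite cost. By linear quadratic theory \cite[Section 6.2]{CZ}, the minimum is then a bounded quadratic form $\cP[Y(0)]=(\cP Y(0),Y(0))_H$, and $\cP$ solves the algebraic Riccati equation. With $K=-\e_N^{-4}\cB^*\cP$, this equation reads
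\begin{equation}\label{ric}
2(\cP(\cA+\cB K)Y,Y)_H=-(2\la+1)\cP[Y]-|y|_N^2-\e_N^4\big(\|Y\|_H^2+\|KY\|^2\big),\quad Y\in D(\cA).
\end{equation}
We have
\begin{equation}\label{Pb}
\tfrac12\e_N^4\|Y\|_H^2\le\cP[Y]\le Ce^{2\la T}\|Y\|_H^2,\qquad\cP[(0,h)]\le Ce^{2\la T}N^{-2}|h|_N^2.
\end{equation}
The first bound follows from $\|Y(0)\|_H\le\|Y(t)\|_H+\int_0^1\|u\|ds$ for $t\le1$. The second follows from null controllability, and the third from Proposition \ref{p3}(ii).

{\it Step 2.} Let $Y$ solve (\ref{sys}) with $u=KY$. Apply It\^o's formula to $\cP[k(k-\cA)^{-1}Y]$, use (\ref{ric}), and let $k\to\infty$. Since $2(\cP Y,(0,a_3y))_H\le\cP[Y]+\cP[(0,a_3y)]$, we obtain, for a.e. $t$,
\begin{align*}
\frac d{dt}\E\cP[Y]&\le-2\la\E\cP[Y]-\E|y|_N^2+\E\cP[(0,a_3y)]+\E\cP[(0,a_4y)]\\
&\le-2\la\E\cP[Y]-\big(1-C_2^2e^{2\la T}N^{-2}\big)\E|y|_N^2.
\end{align*}
Here we used (\ref{Pb}) and Proposition \ref{p3}(i); the constant $C_2$ is independent of $N$ and $\la$. Choose $N=\lceil C_2e^{\la T}\rceil$ and $K_\la=K$. Then $e^{2\la t}\E\cP[Y(t)]$ is nonincreasing. Now (\ref{Pb}) gives (\ref{rapid}) and the bound on $K_\la$.

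{\it Step 3.} Apply what we have proved with some $T'\in(T_*,T)$. Use $K_0$ on $[0,2)$ and $K_{\la_j}$ on $[2^j,2^{j+1})$ for $j\ge1$, where $e^{\la_jT'}=2^j$. On the latter interval $\la_j\ge\log(t/2)/T'$. The product of the constants in (\ref{rapid}) up to time $t\ge2$ is at most $e^{Ct}$, and so is the norm of the feedback. Hence the left side of (\ref{super}) is at most
$$\exp\Big\{Ct-\frac2{T'}\int_2^t\log(s/2)\,ds\Big\}\E\|Y(0)\|_H^2,\qquad t\ge2.$$
As $T'<T$, this gives (\ref{super}).\endpf

{\it Proof of Theorem \ref{t3}.} We may assume that the segment joins $0$ to $Le_1$. Fix $\chi\in C_0^\infty(O)$, equal to $1$ near the segment, and put $\tilde y=\chi y$. Let $y_1=e^{-|x|}(\beta_0*\beta_0)$, where $\beta_0\not\equiv0$ is real, even and smooth, with support so small that $\chi y_1=y_1$. Then $\hat y_1$ is a positive multiple of the convolution of the Poisson kernel with $|\hat\beta_0|^2$. Thus
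\begin{equation}\label{y1}
\hat y_1(\xi)\ge c(1+|\xi|)^{-n-1}.
\end{equation}

Choose $\gamma\in(0,1)$ and $d\in(0,L/4)$ with $\gamma(L-2d)>L'$. We take $d$ so small that $\chi=1$ within distance $3d$ of the segment, and that the assumptions on $a_4$ hold within distance $4d$ of its end points. We use the packets of Section \ref{s4} with
$$N=\vartheta e^{\la(L-2d)},$$
where $\vartheta>0$ will be fixed below and $\la$ is large. Constants $C,c$ do not depend on $\vartheta$, $\la$ or the solution. Let $\mathcal J^2$ be the left side of (\ref{lower}), which we may assume finite. Put $I_0=(0,d)$, $I_1=(L-d,L)$, and
$$[v,f]_j=\Big(\E\int_0^\infty\!\!\int_{I_j}e^{2\la t}|\lan v(t),\mathcal U(\tau)f\ran|^2d\tau dt\Big)^{1/2},\qquad
\Phi=\sup_{r\ge0}\ \sup_{f\in\cW(r)}\ \max_{j=0,1}e^{-r^\gamma}[\tilde y,f]_j.$$
Clearly $\Phi\le C\mathcal J$. Also,
\begin{equation}\label{triv}
[\tilde y,f]_j+[a_4\tilde y,f]_j\le C\mathcal J\le Ce^{r^\gamma}e^{-cN^\gamma}\mathcal J\qquad\hbox{if }r>\e N,\ f\in\cW(r).
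\end{equation}

{\it Step 1.} We show that, for all $r\ge0$, $f\in\cW(r)$ and $j=0,1$,
\begin{equation}\label{trans}
[a_4\tilde y,f]_j\le e^{r^\gamma}\Xi,\qquad\Big(\int_0^d|\lan y_1,\mathcal U(\tau)f_N\ran|^2d\tau\Big)^{1/2}\le\Xi,\qquad\Xi=C\vartheta\Phi+C_\vartheta e^{-cN^\gamma}\mathcal J.
\end{equation}
By (\ref{triv}) we may take $r\le\e N$. For $t_0>-d$, put $z(t)=\mathcal U(t-t_0)f$ and $X=\lan\tilde y_t,z\ran-\lan\tilde y,z_t\ran$. Since $z_{tt}=\Delta z$, on $[t_0^+,t_0+L]$ we have
\begin{equation}\label{mart}
dX=\lan y,\Delta(\chi z)-\chi\Delta z\ran\,dt+\lan a_4\tilde y,z\ran\,dw.
\end{equation}
By Lemma \ref{l41}(ii), the drift is bounded by $Ce^{-cN^\gamma}\|y\|_{L^2(O)}$. Consider the martingale $X^0(t)=X(t_0^+)+\int_{t_0^+}^t\lan a_4\tilde y,z\ran dw$, and let $\varrho\in C_0^\infty(I_1)$ have integral $1$. Then $X^0(t_0+d)$ is the conditional expectation of $\int\varrho(t-t_0)X^0(t)dt$ given $\cF_{t_0+d}$. On the other hand,
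$$\int\varrho(t-t_0)X(t)\,dt=-\int\lan\tilde y,\varrho'(t-t_0)z+2\varrho(t-t_0)z_t\ran\,dt.$$
Jensen's inequality and It\^o's isometry therefore give
\begin{align*}
&\E|X(t_0^+)|^2+\E\int_{t_0^+}^{t_0+d}|\lan a_4\tilde y,z\ran|^2dt\\
&\qquad\le C\,\E\int_{t_0+I_1}\big(|\lan\tilde y,z\ran|^2+|\lan\tilde y,z_t\ran|^2\big)dt+Ce^{-2cN^\gamma}\E\int_{t_0^+}^{t_0+L}\|y\|^2_{L^2(O)}dt.
\end{align*}
Multiply by $e^{2\la(t_0+d)}$ and integrate over $t_0>-d$. On $t_0+I_1$ we have $t_0+d\le t-(L-2d)$. For $t_0<0$ we have $X(0)=\lan y_1,\mathcal U(-t_0)f\ran$. Using Lemma \ref{l41}(i) for $z_t$, we get
$$\Big(\int_0^d|\lan y_1,\mathcal U(\tau)f\ran|^2d\tau\Big)^{1/2}+[a_4\tilde y,f]_0\le CNe^{-\la(L-2d)}e^{r^\gamma}\Phi+Ce^{\la d-cN^\gamma}\mathcal J.$$
The same bound for $[a_4\tilde y,f]_1$ follows with $z(t)=\mathcal U(L-t+t_0)f$, which also solves the wave equation. Since $e^{\la d}\le N/\vartheta$, this proves (\ref{trans}), with a smaller $c$.

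{\it Step 2.} We now divide by $a_4$. For $j=0,1$, let $\chi_j$ be a cutoff of Gevrey order less than $1/\gamma$, equal to $1$ within distance $2d$ of $jLe_1$ and supported within distance $3d$. There $1/a_4$ satisfies uniform analytic bounds. So $b_j=\chi_j/a_4$ satisfies $|\hat b_j(t,\zeta)|\le Ce^{-2|\zeta|^\gamma}$, uniformly in $(t,\omega)$. Let $r\le\e N$, $f\in\cW(r)$ and $\tau\in I_j$. Then
$$\lan\tilde y,\mathcal U(\tau)f\ran=\lan\tilde y,(1-\chi_j)\mathcal U(\tau)f\ran+(2\pi)^{-n}\int\hat b_j(t,\zeta)\lan a_4\tilde y,\mathcal U(\tau)f_{\tau,\zeta}\ran\,d\zeta.$$
The first term is at most $Ce^{-cN^\gamma}\|y\|_{L^2(O)}$, by Lemma \ref{l41}(ii). In the second,
$$|\lan a_4\tilde y,\mathcal U(\tau)f_{\tau,\zeta}\ran|\le|\lan a_4\tilde y,\mathcal U(\tau)f_{0,\zeta}\ran|+\int_0^L|\lan a_4\tilde y,\mathcal U(\tau)\partial_\sigma f_{\sigma,\zeta}\ran|\,d\sigma.$$
By Minkowski's inequality, Lemma \ref{l41}(iii) and (\ref{trans}),
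$$[\tilde y,f]_j\le Ce^{-cN^\gamma}\mathcal J+C\,\Xi\int e^{-2|\zeta|^\gamma}(1+|\zeta|)e^{(r+|\zeta|)^\gamma}d\zeta.$$
Now $(r+|\zeta|)^\gamma\le r^\gamma+|\zeta|^\gamma$. Together with (\ref{triv}), this gives $\Phi\le C_3\vartheta\Phi+C_\vartheta e^{-cN^\gamma}\mathcal J$. Fix $\vartheta=1/(2C_3)$. Then $\Phi+\Xi\le Ce^{-cN^\gamma}\mathcal J$.

{\it Step 3.} By (\ref{y1}) and $\hat f_N\ge0$, we have ${\rm Re}\lan y_1,\mathcal U(\tau)f_N\ran\ge cN^{-n-1}$ for $0\le\tau\le1/(2N)$. So (\ref{trans}) yields $\mathcal J\ge cN^{-n-2}e^{cN^\gamma}$. As $\gamma(L-2d)>L'$, this proves (\ref{lower}).

Finally, $(2\la+1)t-(2/T)t\log t\le C_Te^{\la T}$ for all $t>0$. So a bound $\E\|y(t)\|^2_{L^2(O)}\le Ct^{-2t/T}$ would imply $\mathcal J^2\le C\exp(C_Te^{\la T})$. If $T<L$, this contradicts (\ref{lower}) with $L'\in(T,L)$.\endpf

{\it Proof of Theorem \ref{t4}.} Let $O$ be centered at $0$, and take $d\le1$ with $\overline B_{2d}\subset O$. With the notation of Lemma \ref{l42}, let $a=\sigma k$, $y_0=\psi_1$, and
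$$p_j(t)=\lan y(t),k\psi_j\ran,\qquad I(t)=\E\int_0^t(p_1^2+p_2^2)\,ds.$$
Test the equation on $[(t-d)^+,t]$ with the wave $s\mapsto S(t-s)(k\psi_j)$, which is supported in $B_{2d}$. As in (\ref{mart}), but now without drift, $p_j(t)$ is the sum of an $\cF_{(t-d)^+}$-measurable variable and of
$$\sigma\int_{(t-d)^+}^t\lan ky(s),S(t-s)(k\psi_j)\ran\,dw(s).$$
Put $C_4=\sum_{i,j}\|g_{ij}\|^2_{L^2(0,d)}$. It\^o's isometry, Fubini's theorem and (\ref{rep}) give
$$I(t+d)\ge\sigma^2\,\E\int_0^t\sum_j\int_0^d|\lan ky(s),S(\tau)(k\psi_j)\ran|^2d\tau\,ds\ge\frac{\sigma^2}{C_4}I(t).$$
For $t\le d$ we have $\E p_1(t)=\lan\psi_1,\cos(t|D|)(k\psi_1)\ran$, which is continuous and positive at $t=0$. So $I(d)\ge c>0$, independently of the solution. The choice $\sigma^2=C_4e^d$ gives $I(t)\ge ce^t$ for $t\ge d$, and the theorem follows.\endpf

{\it Proof of Corollary \ref{c1}.} For small $\eta$, a ray staying within distance $\eta$ of $F$ does not touch $\Gamma$. It is therefore a segment of length at most $\diam F+2\eta$. Hence $T_*\le\diam F$. Theorem \ref{t2}, used with $\la+1$, gives $J(\la)\le\exp(Ce^{\la T})$ for every $T>\diam F$, and it also gives (\ref{super}). The zeros of $a$ are nowhere dense in the interior $O$ of $F$. So Theorem \ref{t3} applies in $O$ with $L$ arbitrarily close to $\diam F$.\endpf

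{\it Proof of Corollary \ref{c2}.} We extend the data by zero to a larger smooth domain $\tilde G$, apply Theorem \ref{t2} there with uncontrolled set $F=\overline G$, and restrict the solution to $G$.

In case (i), let $\tilde G$ be a ball containing $\overline G$, and extend the coefficients by zero outside the given neighborhood. As above, $T_*\le\diam G$. The optimality follows from Theorem \ref{t3} with $O=G$.

In case (ii), choose $\zeta\in C_0^\infty(\Gamma_0;[0,1])$ equal to $1$ near $\{(x-x_0)\cdot\nu\ge0\}$. Obtain $\tilde G$ by moving each $x\in\Gamma$ to $x+\eta\zeta(x)\nu(x)$. For small $\eta>0$, the part of $\partial\tilde G$ where $(x-x_0)\cdot\nu\ge0$ comes from $\{\zeta=1\}$, and so lies at a positive distance from $\overline G$. By \cite[Chapter VII]{Li}, the wave equation in $\tilde G$ is null controllable from any neighborhood of this part in any time greater than $2\sup_{\tilde G}|x-x_0|$. Hence $T_*<T$ for small $\eta$. Condition \ref{cond} holds with $F_2=\emptyset$, and the solution vanishes on $\Gamma\setminus\Gamma_0\subset\partial\tilde G$.\endpf

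\end{document}
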